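\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{conj}{Voevodsky's Conjecture 8}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\HZ}{H\mathbb{Z}}
\newcommand{\oo}{\otimes}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\vcd}{vcd}
\DeclareMathOperator*{\colim}{colim}

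\begin{document}

\title{Slices of co-operations and of their totalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Voevodsky's formula for the slices of $KGL^{\wedge\bullet+1}$ holds over every
base, as an equivalence of cosimplicial $E_\infty$-rings. We show that it passes
to the totalization: away from $2$ over every base, and integrally under a
finiteness hypothesis. The integral statement is false over
$\Q(t_1,t_2,\dots)$. The positive results extend to all Landweber exact spectra
of finite height.
\end{abstract}

\maketitle

\section*{Introduction}

Let $S$ be a quasi-compact, quasi-separated scheme and let $\SH(S)$ be its stable
motivic $\infty$-category. The smash powers of a ring spectrum $E$ form a
cosimplicial spectrum $N^\bullet E=E^{\wedge\bullet+1}$, whose totalization is
the $E$-completed sphere $\one^\wedge_E$. This paper is about the slices $s_q$ of
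these two objects. For algebraic $K$-theory, the first is the subject of the
following prediction from \cite{V}.

\begin{conj}
There is an isomorphism of cosimplicial spectra
\[ s_qN^\bullet KGL\cong (T^q\wedge\HZ)\oo\pi_{2q}N^\bullet KU. \]
\end{conj}

Pelaez and Weibel \cite{PW} proved this in the homotopy category, with
$\HZ=s_0KGL$. They assume that $S$ is separated, Noetherian and
finite-dimensional, that $s_0\one\to s_0KGL$ is an isomorphism, and that
$s_0\one$ has a torsionfree endomorphism ring. The last two conditions are now
theorems of Bachmann, Elmanto and Morrow \cite{BEM}, so that form of the
conjecture is known. Our starting point is its coherent form.

\begin{thm}\label{thm:coherent}
There is an equivalence of cosimplicial graded $E_\infty$-algebras over $\HZ$,
\[ \HZ\oo\pi_{2*}N^\bullet KU\simeq s_*N^\bullet KGL, \]
defined for all $S$, compatible with base change, and matching the Bott elements.
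It is unique up to a contractible choice.
\end{thm}

The use of a cosimplicial formula is that one can totalize it. For $MGL$, this is
how the slices of the sphere are found (\cite[\S8]{L1}, \cite[2.12]{RSO}); there
the $\Tot$ tower of each slice is eventually constant. For $KGL$ it is not, and
slices need not commute with limits. We study this problem at all finite heights.

Let $E$ be the motivic spectrum attached in \cite{NSO} to an evenly graded
Landweber exact $MU_*$-algebra $E_*$. It has \emph{height at most $n$} if
$(p,v_1,\dots,v_n)E_*=E_*$ for every prime $p$. Examples are $KGL$, with $n=1$,
and the motivic Johnson--Wilson and Lubin--Tate spectra. There is a comparison map
\[
\alpha_q:\ s_q(\one^\wedge_E)\longrightarrow \Tot s_qN^\bullet E\simeq
\prod_{s\ge0}\Sigma^{2q-s,q}\HZ\oo\Ext^{s,2q}_{E_*E}(E_*,E_*);
\]
its target is identified in Corollary \ref{cor:product}. We call $S$
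\emph{$p$-finite} if either
\begin{itemize}
\item[(i)] $S$ is Noetherian, finite-dimensional and essentially smooth over a
field or a Dedekind scheme, $p$ is invertible on $S$, and the virtual
$p$-cohomological dimensions $\vcd_p$ of its residue fields are bounded; or
\item[(ii)] $S$ is smooth over a field $k$ of characteristic $p$ with
$[k:k^p]<\infty$.
\end{itemize}
For instance, smooth schemes over $\Z[1/p]$ are $p$-finite, and so are smooth
schemes over finitely generated, local, real closed or algebraically closed
fields. The main theorem is the following.

\begin{thm}\label{thm:main}
Let $E$ be Landweber exact of height at most $n$.\\
(a) For every $S$, the fiber of each $\alpha_q$ vanishes after inverting
$(n+1)!$.\\
(b) If $S$ is $p$-finite for all primes $p\le n+1$, each $\alpha_q$ is an
equivalence.\\
(c) Let $E=KGL$ and $S=\Spec k_0(t_1,t_2,\dots)$, where $k_0$ is a field of
characteristic $0$ with $\vcd_2k_0<\infty$. Then for some $q\le0$ the source and
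target of $\alpha_q$ are not equivalent, by any map.
\end{thm}

So the totalized form of Conjecture 8 fails over some perfect fields, although
the conjecture itself holds over all of them. For $q\ne0$, let $w_q$ be the order
of $H^0(\widehat\Z^\times,\Q/\Z(q))$. Thus $w_q=2$ for odd $q$, $w_{\pm2}=24$ and
$w_{\pm4}=240$.

\begin{cor}\label{cor:KGL}
If $S$ is $2$-finite, then
\begin{align*}
s_q(\one^\wedge_{KGL})&\simeq\Sigma^{2q-1,q}\HZ/w_q\times
 \prod_{s\ge2}\Sigma^{2q-s,q}\HZ/2\qquad(q\ne0),\\
s_0(\one^\wedge_{KGL})&\simeq\HZ\times\Sigma^{-2,0}(\HZ\oo\Q/\Z)\times
 \prod_{s\ge2}\Sigma^{-s,0}\HZ/2.
\end{align*}
\end{cor}

\begin{rmk}
The slices of Landweber exact spectra and of their smash powers were found by
Spitzweck \cite{Sp2}, assuming the Hopkins--Morel equivalence. That equivalence
was proved away from the characteristic by Hoyois \cite{Hoy}, and over every base
in the recent preprint of Bachmann and Hopkins \cite{BH2}, on which we rely.
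Given these results and \cite{BEM}, Theorem \ref{thm:coherent} is not difficult;
the work lies in Theorem \ref{thm:main}.

The closest earlier results concern height one. Balderrama, Ormsby and Quigley
\cite{BOQ} describe the $KGL/2$-local sphere over $\Z[1/2]$-schemes as the fiber
of $\psi^3-1$ on completed Hermitian $K$-theory, and Kong and Quigley \cite{KQ}
compute the slice spectral sequence of a connective analogue over prime fields.
Our argument does not use a resolution of this kind.

We do not know whether (b) holds for singular $S$, or when a prime $p\le n+1$ is
neither zero nor invertible on $S$. In particular, the $2$-primary part of
Corollary \ref{cor:KGL} over $\Spec\Z$ is not settled here.
\end{rmk}

Part (a) comes from a horizontal vanishing line, as in the Hopkins--Ravenel proof
of the smash product theorem \cite[Ch.\,8]{R2}. At the primes $p\le n+1$ the
sphere has no such line. There we prove a periodicity theorem modulo the element
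$\tau$ (Theorem \ref{thm:periodicity}), and show that the resulting telescopes
are $E$-complete. This is enough for (b), because $\tau$ acts trivially on
slices. The guiding idea, that motivic homotopy theory is algebraic modulo
$\tau$, is due over $\C$ to Gheorghe, Wang and Xu \cite{GWX}; see \cite{Kr} for
self-maps in that setting. Part (c) is modelled on the classical fact that
$\widehat I\ne I\widehat A$ can occur for an ideal $I\subset A$ which is not
finitely generated.

Section \ref{sec:algebra} contains the algebra of comodules, and Section
\ref{sec:slice} the facts about slices. Theorem \ref{thm:coherent} is proved in
Section \ref{sec:NE} and Theorem \ref{thm:main}(a) in Section \ref{sec:line}.
Sections \ref{sec:tau} and \ref{sec:period} construct the self-maps and prove
(b). Corollary \ref{cor:KGL} and part (c) are in Section \ref{sec:KGL}.

\begin{notation}
We write $T=S^{2,1}$, $\map$ for mapping spectra, and
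$\pi_{i,w}X(U)=[\Sigma^{i,w}U_+,X]$; we call $w$ the weight. Cellular (resp.\
finite cellular) spectra form the localizing (resp.\ thick) subcategory generated
by the $S^{i,w}$. As usual $\rho=[-1]\in\pi_{-1,-1}\one$, and
$\eta\in\pi_{1,1}\one$ is the Hopf map. The unit $\one\to E$ alone makes
$N^\bullet E$ a semi-cosimplicial object. This suffices to define
$X^\wedge_E=\Tot(N^\bullet E\wedge X)$, and gives the usual totalization when $E$
is a structured ring spectrum.
\end{notation}

\section{Cobar complexes of finite height}\label{sec:algebra}

Let $L=MU_{2*}$. We grade $L$ and $E_*$ by half the topological degree, and
\emph{comodule} means graded $(L,MU_{2*}MU)$-comodule. For a comodule $Q$, let
$C^\bullet(E;Q)$ be the cobar complex of the $E_*E$-comodule $E_*\oo_LQ$, and let
$H^s(E;Q)$ be its cohomology. The complex is exact in $Q$ and commutes with
filtered colimits, and $H^s(E;L)_q=\Ext^{s,2q}_{E_*E}(E_*,E_*)$. When $E_*=L$ we
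write $H^s(MU;Q)$.

Fix a prime $p$. Let $v_m\in L$ be the coefficient of $x^{p^m}$ in the
$p$-series, and put $I_m=(v_0,\dots,v_{m-1})$. This ideal is invariant, and $v_m$
is invariant modulo $I_m$. Say that $Q$ has \emph{pure height $m$} if $I_mQ=0$
and $v_m$ is invertible on $Q$. We recall the change of rings theorems; see
\cite[Ch.\,6]{R1} and \cite[\S3]{HoSa}.

\begin{thm}\label{thm:change}
Let $Q$ have pure height $m$. If $m=0$ then $H^s(E;Q)=0$ for $s>0$. Suppose
$m\ge1$.\\
(a) If $E_*/I_m\ne0$ then $H^*(MU;Q)\to H^*(E;Q)$ is an isomorphism. Otherwise
$C^\bullet(E;Q)=0$.\\
(b) Let $\mathbb S_m$ be the automorphism group of the Honda formal group of
height $m$ over $\bar\F_p$. Then
$H^s(MU;Q)\oo\bar\F_p\cong H^s(\mathbb S_m;\bar\F_p[u^{\pm1}]\oo_LQ)$.
\end{thm}

The group $\mathbb S_m$ is a compact $p$-adic Lie group of dimension $m^2$. By
Lazard and Serre \cite{Se}, its open subgroups without $p$-torsion have
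$p$-cohomological dimension $m^2$. If $p-1>m$, then $\mathbb S_m$ itself has no
$p$-torsion. For small $p$ we use a variant of J.~Smith's idempotents
\cite[App.\,C]{R2}.

\begin{lem}\label{lem:idem}
Let $\F$ be a finite field of characteristic $p$, and let $d\ge2$. There are an
integer $\ell$ and an idempotent $e\in\Z_{(p)}[\Sigma_\ell]$ such that
$e\,(\bar\F_p^{\,d})^{\oo\ell}$ is a nonzero projective
$\bar\F_p[GL_d(\F)]$-module.
\end{lem}

\begin{proof}
Let $\lambda=(|\F|-1)\cdot(d-1,\dots,1,0)$ and $\ell=|\lambda|$. The simple
$GL_d$-module of highest weight $\lambda$ is a Steinberg module. It is the
indecomposable tilting module of that weight \cite[II.3.18, II.E]{Jan}, and it is
projective over $GL_d(\F)$ \cite[Ch.\,9]{Hum}. The tilting modules attached to
$p$-regular partitions of $\ell$ with at most $d$ parts are summands of the
$\ell$th tensor power of the standard representation \cite[\S4]{Erd}. Our
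$\lambda$ is $p$-regular, because its parts are distinct.

The algebra $\F_p[\Sigma_\ell]$ surjects onto the $GL_d$-endomorphisms of the
tensor power. So the projector onto this summand lifts to an idempotent of
$\F_p[\Sigma_\ell]$, and then to an idempotent $e'$ of $\Z_p[\Sigma_\ell]$. As
$\Q[\Sigma_\ell]$ is a product of matrix algebras over $\Q$, we have
$e'=ge_0g^{-1}$ with $e_0$ a rational idempotent and
$g\in\Q_p[\Sigma_\ell]^\times$. Replacing $g$ by a close rational approximation
gives an idempotent $e\in\Z_{(p)}[\Sigma_\ell]$ congruent to $e'$ modulo $p$.
\end{proof}

Write $P_d$ for the comodule $MU_{2*}(\C\Proj^{d-1})$.

\begin{prop}\label{prop:line}
Let $E$ have height at most $n$. If $p>n+1$, put $V=L_{(p)}$. If $p\le n+1$, put
$V=e\,(P_d^{\oo\ell})_{(p)}$ for suitable $d$, $\ell$ and $e$. Then $V\neq0$, and
\[ H^s(E;V\oo_LQ)=0\quad\text{for all comodules $Q$ and all }s>n^2+n+1. \]
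\end{prop}

\begin{proof}
We first arrange that the group vanishes for $s>n^2$ when $Q$ has pure height
$m\le n$. If $m=0$ or $p>n+1$, this follows from Theorem \ref{thm:change}.

Suppose $p\le n+1$ and let $\F=\F_{p^{n!}}$. The fiber of $P_d$ at the Honda
group is the dual of $\bar\F_p[x]/x^d$, on which $\mathbb S_m$ acts through
$GL_d(\F)$. The kernels $G_d$ of these actions are open, and decrease to the
trivial group. Choose $d$ so that $G_d$ is torsionfree for every $m\le n$, and
take $\ell$ and $e$ from Lemma \ref{lem:idem}. The fiber $\bar V$ of $V$ is
projective over $\mathbb S_m/G_d$. So for any discrete representation $\bar Q$,
the Hochschild--Serre spectral sequence gives
\[
H^s(\mathbb S_m;\bar V\oo\bar Q)=
\bigl(\bar V\oo H^s(G_d;\bar Q)\bigr)^{\mathbb S_m/G_d},
\]
which is zero for $s>m^2$.

We now show, by descending induction on $m\le n+1$, that the group vanishes for
$s>n^2+n+1-m$ whenever $I_mQ=0$. If $m=n+1$ then $E_*\oo_LQ=0$. If $m\le n$,
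consider the exact sequence
\[ 0\to Q'\to Q\to v_m^{-1}Q\to Q''\to0. \]
Both $Q'$ and $Q''$ are filtered colimits of finite extensions of comodules
killed by $I_{m+1}$, and $v_m^{-1}Q$ has pure height $m$. As $V$ is flat over
$L$, the inductive step follows from the long exact sequences. The case $m=0$ is
the proposition.
\end{proof}

\section{The slice filtration}\label{sec:slice}

The effective covers $f_q$ preserve colimits, and $s_*$ is a lax symmetric
monoidal functor to graded motivic spectra \cite[\S13.4]{BHo}. We put
$\HZ=s_0\one$, so that $s_*X$ is a graded module over $s_*\one$ and over $\HZ$.
We need two deep theorems.

\begin{thm}[{\cite[\S1 and \S9]{BEM}}]\label{thm:BEM}
The spectrum $\HZ$ is stable under base change, $\HZ\simeq s_0KGL$, and
$\map(\one,\HZ)=R\Gamma_{cdh}(S,\Z)$. If $p$ is invertible (resp.\ zero) on $S$,
then $\HZ/p$ represents in weight $j\ge0$ the cdh sheafification of
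$\tau^{\le j}R\Gamma_{et}(-,\mu_p^{\oo j})$ (resp.\ of $\Omega^j_{\log}[-j]$).
\end{thm}

In particular, if $S$ is a field or is $p$-finite, then $\map(K,\HZ/p)$ is a
bounded spectrum for each compact $K$.

\begin{thm}[\cite{Hoy}, \cite{BH2}, \cite{Sp1}]\label{thm:HM}
Let $a_1,a_2,\dots$ be homogeneous polynomial generators of $L$. Then
$MGL/(a_1,a_2,\dots)\simeq\HZ$, and $L\to\pi_{2*,*}MGL$ induces equivalences
$(T^q\wedge\HZ)\oo L_q\simeq s_qMGL$.
\end{thm}

Following \cite{V}, we put $\Phi_q(X)=\map(T^q,s_qX)$. Let $D_{gr}(\Z)$ be the
derived $\infty$-category of graded abelian groups, where the grading contributes
no signs.

\begin{lem}\label{lem:functor}
There is a colimit-preserving symmetric monoidal functor $\HZ\oo-$ from
$D_{gr}(\Z)$ to graded $\HZ$-modules, compatible with base change, such that
$(\HZ\oo C)_q=(T^q\wedge\HZ)\oo C_q$. Over $\Z$ or a field it is fully faithful,
and its right adjoint sends $s_*X$ to $\Phi(X)$.
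\end{lem}

\begin{proof}
It is enough to construct the functor over $\Z$. There
$\map_{\HZ}(\HZ,\HZ)=\Z$. The module $T\wedge\HZ$, placed in degree $1$, is
invertible. The switch on its square is $\langle-1\rangle=1+\eta\rho$, which is
$1$ because $\pi_{1,1}\HZ=0$. So the finite sums of its tensor powers form an
ordinary additive category, symmetric monoidally equivalent to that of finitely
generated free graded abelian groups. This category freely generates $D_{gr}(\Z)$
as a stable presentable $\infty$-category, which gives the functor. Over $\Z$ or
a field, it takes the generators to compact objects and preserves the mapping
spectra between them, so it is fully faithful.
\end{proof}

\begin{lem}\label{lem:basechange}
Let $g:S'\to S$ be a morphism. If $s_*X\simeq\HZ\oo C$ for some $C$, then the
natural map $g^*s_*X\to s_*g^*X$ is an equivalence.
\end{lem}

\begin{proof}
The spectrum $g^*f_qX$ is $q$-effective. By Theorem \ref{thm:BEM}, each $g^*s_jX$
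is a $j$-slice. So $f_q$ kills $g^*(X/f_qX)=\colim_jg^*(f_{-j}X/f_qX)$, and
$g^*f_qX\simeq f_qg^*X$.
\end{proof}

Let $J$ be the fiber of $\one\to MGL$. It is built from spheres of weight at
least $1$, and $J^{\wedge s+1}$ is the fiber of $\one\to\Tot_sN^\bullet MGL$.

\begin{lem}\label{lem:cell}
Let $X$ be cellular.\\
(a) For all $Y$ we have $s_*X\oo_{s_*\one}s_*Y\simeq s_*(X\wedge Y)$.\\
(b) $f_jX$ lies in the localizing subcategory $\mathcal C_j$ generated by the
spheres of weight at least $j$.\\
(c) Over $\Z$ or a field, $\HZ\oo\Phi(X)\simeq s_*X$. Moreover $\Phi_j(\one)$ has
homotopy only in degrees $[-j,0]$, and $\Phi(\one)\oo\Q=\Q$.
\end{lem}

\begin{proof}
Part (a) is clear for spheres, and both sides preserve colimits in $X$.

By Theorem \ref{thm:HM}, the fiber of $MGL\to\HZ$ is in $\mathcal C_1$. So is
$J$, and hence so is $f_1\one$. Checking on spheres, we get
$f_{j+1}\mathcal C_j\subset\mathcal C_{j+1}$. Iterating gives (b) for spheres,
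and then for all cellular $X$.

For (c) we may assume that $X=\one$, and we argue as in \cite[\S8]{L1}. Since
$J^{\wedge j+1}$ is $(j+1)$-effective, $s_j\one=\Tot_js_jN^\bullet MGL$. Each
$N^sMGL$ is a sum of spectra $T^i\wedge MGL$, and Theorem \ref{thm:HM} gives
$s_*N^\bullet MGL\simeq\HZ\oo C^\bullet(MU;L)$. The assertions follow.
\end{proof}

\section{The cosimplicial spectrum $N^\bullet E\wedge X$}\label{sec:NE}

By a \emph{homology functor} we mean a colimit-preserving functor $\Gamma$ from
$\SH(S)$ to spectra. The \emph{basic} ones are $\map(K,-)$ and $\map(K,s_q(-))$,
for $K$ compact. Put
\[ \Gamma_i(X)=\bigoplus\nolimits_q\pi_i\Gamma(T^{-q}\wedge X). \]

\begin{prop}\label{prop:cobar}
For every homology functor $\Gamma$ and every $X$, the group
$Q=\Gamma_i(MGL\wedge X)$ is naturally a comodule, and
\[
\Gamma_i(N^\bullet E\wedge X)\cong C^\bullet(E;Q),\qquad
\Gamma_i(MGL\wedge(\Proj^{d-1}_+)^{\wedge\ell}\wedge X)\cong P_d^{\oo\ell}\oo_LQ.
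\]
The first isomorphism is compatible with $MGL\to E$. The second is a
$\Sigma_\ell$-equivariant map of comodules.
\end{prop}

\begin{proof}
Suppose that $S=\Spec\Z$, $\Gamma=\map(\one,-)$ and $X$ is cellular. Then these
statements are the motivic Landweber exact functor theorem,
$E_{*,*}X\cong E_*\oo_LMGL_{*,*}X$, together with the computation of
co-operations and the projective bundle formula \cite[\S\S6--9]{NSO}.

In general, $Y\mapsto\Gamma(Y_S\wedge X)$ preserves colimits on cellular spectra
$Y$ over $\Z$. That category is compactly generated, and its compact and
dualizable objects coincide. So this functor is $\map(\one,Y\wedge W)$ for some
cellular $W$ over $\Z$. As $MGL$, $E$ and $\Proj^{d-1}_+$ are pulled back from
cellular spectra over $\Z$, we are reduced to the first case.
\end{proof}

\begin{cor}\label{cor:product}
Over every $S$ we have $s_*N^\bullet E\simeq\HZ\oo C^\bullet(E;L)$, and
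\[ \Tot s_qN^\bullet E\simeq\prod\nolimits_{s\ge0}\Sigma^{2q-s,q}\HZ\oo H^s(E;L)_q. \]
\end{cor}

\begin{proof}
Over $\Z$, apply Proposition \ref{prop:cobar} to $\Gamma=\Phi_0$ and $X=\one$. By
Theorem \ref{thm:HM}, the terms of $\Phi(N^\bullet E)$ are discrete, and they form
the diagram $C^\bullet(E;L)$. The first assertion now follows from Lemmas
\ref{lem:cell}(c) and \ref{lem:basechange}.

For a bounded below cochain complex $A$ of abelian groups, consider
$\lim_s\HZ\oo\sigma^{\le s}A$, the limit over the stupid truncations. If $A$ is
acyclic, the tower $\sigma^{\le s}A$ is pro-zero in $D(\Z)$. So the construction
inverts quasi-isomorphisms. Replacing $A$ by the sum of two-term free resolutions
of its cohomology groups gives the product formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coherent}]
The spectrum $KGL$ is the Landweber exact spectrum for $\Z[u^{\pm1}]$ \cite{SO}.
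Work over $\Z$. The functor $\Phi$ is lax symmetric monoidal, and the counit
\[ \HZ\oo\Phi(N^\bullet KGL)\to s_*N^\bullet KGL \]
is an equivalence of cosimplicial $E_\infty$-algebras. We have just seen that
$\Phi(N^\bullet KGL)$ is discrete, so it is an ordinary cosimplicial graded
commutative ring.

The isomorphism $\pi_{2*}N^sKU\cong\Phi(N^sKGL)$ of Proposition \ref{prop:cobar}
preserves $1$ and is linear over $\Z[u_0^{\pm1},\dots,u_s^{\pm1}]$, where $u_i$ is
the Bott element of the $i$th factor. Both rings are therefore torsionfree, with
rationalization $\Q[u_0^{\pm1},\dots,u_s^{\pm1}]$, and the isomorphism is the
restriction of the identity of that ring. On both sides a cosimplicial operator
$\theta$ is the ring map $u_i\mapsto u_{\theta(i)}$. So we have an isomorphism of
cosimplicial rings, and it is the only one matching the Bott elements.

Full faithfulness in Lemma \ref{lem:functor} now gives existence and uniqueness
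over $\Z$. The map in Lemma \ref{lem:basechange} is lax symmetric monoidal, so we
conclude by pulling back.
\end{proof}

\section{Vanishing lines}\label{sec:line}

Define a graded $s_*\one$-module, exact in $X$, by
\[
\delta(X)=\operatorname{fib}\bigl(s_*(X^\wedge_E)\to\Tot s_*(N^\bullet E\wedge X)\bigr).
\]
The fiber of $\alpha_q$ is $\delta(\one)_q$. If $X$ is finite cellular, then
$X\wedge-$ and $s_*X\oo_{s_*\one}-$ preserve limits. So Lemma \ref{lem:cell}(a)
gives
\begin{equation}\label{eq:linear}
\delta(X)\simeq s_*X\oo_{s_*\one}\delta(\one)\qquad(X\text{ finite cellular}).
\end{equation}

\begin{lem}\label{lem:tot}
(a) A map of semi-cosimplicial spectra which is bijective on all $H^s\pi_i$
induces an equivalence on $\Tot$.\\
(b) $\Tot$ commutes with the colimit of a filtered system $Z_\lambda^\bullet$ if
there is a $c$ such that either $\pi_iZ^\bullet_\lambda=0$ for all $i>c$ and all
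$\lambda$, or $H^s\pi_*Z^\bullet_\lambda=0$ for all $s>c$ and all $\lambda$.
\end{lem}

\begin{proof}
We have $\Tot Z=\lim_j\Tot\tau_{\le j}Z$. Each homotopy group of
$\Tot\tau_{\le j}Z$ is computed by a finite stage of the $\Tot$ tower which does
not depend on $Z$, and involves only finitely many Postnikov layers. This proves
(a) and the first case of (b). In the second case, $\Tot\tau_{>j}Z$ is
$(j-c)$-connective, both for $Z=Z_\lambda$ and for the colimit. So it follows from
the first case by letting $j$ grow.
\end{proof}

\begin{lem}\label{lem:line}
Suppose that there is a $c$ such that $H^s(E;\Gamma_i(MGL\wedge X))=0$ for all
$s>c$, all $i$ and all homology functors $\Gamma$. Then $\delta(X)=0$.
\end{lem}

\begin{proof}
Since $\SH(S)$ is compactly generated, each homology functor $\Gamma$ is a
filtered colimit of functors $\map(K_\lambda,-)$ with $K_\lambda$ compact. These
preserve limits. By Proposition \ref{prop:cobar} and Lemma \ref{lem:tot}(b),
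\[
\Gamma(X^\wedge_E)\simeq\colim_\lambda\Tot\map(K_\lambda,N^\bullet E\wedge X)
\simeq\Tot\Gamma(N^\bullet E\wedge X).
\]
Now take $\Gamma=\map(K,s_q(-))$ for all compact $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Let $p>n+1$. The comodules $\Gamma_i(MGL/p)$ are $p$-local, so Proposition
\ref{prop:line} and Lemma \ref{lem:line} give $\delta(\one)/p=0$. It remains to
show that $\delta(\one)\oo\Q=0$.

For $p\le n+1$, take $d$, $\ell$, $e$ and $V$ from Proposition \ref{prop:line}.
Choose $b$ prime to $p$ with $be\in\Z[\Sigma_\ell]$, and let $Y_p$ be the cofiber
of $b(1-e)$ acting on $(\Proj^{d-1}_+)^{\wedge\ell}$. Put
$Y=\bigwedge_{p\le n+1}Y_p$, a finite cellular spectrum defined over $\Z$.

By Proposition \ref{prop:cobar}, the localization of $\Gamma_i(MGL\wedge Y)$ at a
prime $p\le n+1$ has the form $V\oo_LQ$. So Proposition \ref{prop:line} applies at
every prime, and $\delta(Y)=0$ by Lemma \ref{lem:line}. On the other hand,
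\eqref{eq:linear} and Lemma \ref{lem:cell}(c) give
\[ \delta(Y)\oo\Q\simeq\delta(\one)\oo\Phi(Y)\oo\Q, \]
with $\Phi(Y)$ computed over $\Z$. Each $V$ is nonzero and torsionfree, so
$\Phi(Y)\oo\Q\ne0$. Hence the right side contains a twist of $\delta(\one)\oo\Q$
as a summand.
\end{proof}

\section{The cofiber of $\tau$}\label{sec:tau}

In this section and the next, we fix $p$ and assume that $S$ is $p$-finite.

\begin{defn}
A finite cellular spectrum $M$ is \emph{narrow} if it is killed by a power of $p$
and if, for each smooth $S$-scheme $U$ of finite type, $\pi_{*,w}M(U)=0$ for all
$w\ll0$.
\end{defn}

Narrow spectra are closed under cofibers, and under smashing with finite cellular
spectra. Our goal is to produce one which sees all mod $p$ slices.

\begin{prop}\label{prop:narrow}
There are a narrow spectrum $M$ and a map $\one/p\to M$ such that
$s_*(\one/p)\to s_*M$ is a split injection of $s_*\one$-modules.
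\end{prop}

\begin{proof}[Proof when $p=0$ on $S$]
We show that $\one/p$ is narrow. For a field $F$ of characteristic $p$, Bachmann
and Hopkins \cite[\S1.2]{BH2} prove that
\[
\pi_{*,*}\one^\wedge_p(F)\cong\Ext(BP_{2*}BP)\oo_{\Z[\eta]}K^{MW}_*(F)^\wedge_p,
\]
where $\Ext$ lies in weights $\ge0$ and $K_j^{MW}$ in weight $-j$. Suppose that
$[F:F^p]=p^c$ and $j>c$. Then $K^M_j(F)$ is uniquely $p$-divisible, by the
theorems of Bloch--Gabber--Kato and Izhboldin. The ideal $I^{j+1}(F)$ of the Witt
ring is zero if $p=2$, and is $2$-primary torsion otherwise. So their extension
$K^{MW}_j(F)$ is uniquely $p$-divisible, and $\pi_{*,w}(\one/p)(F)=0$ for $w<-c$.

The stalks of the Nisnevich homotopy sheaves on $U$ inject into their values at
fraction fields \cite{Mor}. For these fields $c\le\log_p[k:k^p]+\dim U$. We
conclude by Nisnevich descent.
\end{proof}

Now suppose that $p$ is invertible on $S$. Put $M'=\one/(p,\rho)$ and
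$A=\HZ\wedge M'$. Let $\tau\in\pi_{0,1-p}(\HZ/p)$ be a generator over $\Z[1/p]$.
We use the following three facts.

\emph{Galois cohomology.} Let $F$ be a field of characteristic $\neq p$ with
$c=\vcd_pF<\infty$. The group $H^{a,b}(F;\Z/p)$ is $H^a_{et}(F,\mu_p^{\oo b})$ for
$a\le b$, and is zero for $a>b$. Multiplication by $\rho$ on it is bijective for
$a>c$ \cite[\S2.3]{BEO}. Therefore
\begin{equation}\label{eq:A}
\begin{gathered}
\pi_{i,*}A(F)=0\ \text{ for }i<-c-1,\\
\tau:\pi_{*,w}A(F)\to\pi_{*,w+1-p}A(F)\ \text{ is bijective for }w<-c-2.
\end{gathered}
\end{equation}

\emph{Slice convergence.} For such a field $F$, and any $G\in\SH(F)$ which is
connective in the homotopy $t$-structure,
\begin{equation}\label{eq:conv}
\pi_{*,*}\bigl(\lim\nolimits_jf_jG\wedge M'\bigr)(F)=0.
\end{equation}
This is \cite[Cor.\,5.13]{BEO}, which builds on \cite{L2}; see also
\cite[Prop.\,5.2]{BH1}.

\emph{Rigidity.} Let $U$ be $p$-finite with $1/p\in\mathcal O_U$, and let $X$ be
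cellular and killed by a power of $p$. By \cite[Prop.\,3.1(1)]{BO}, $X$ has the
same homotopy groups on a henselian local ring of an \'etale $U$-scheme as on its
residue field $F$. Nisnevich descent then gives, for fixed $a$ and $w$:
\begin{equation}\label{eq:rigid}
\begin{gathered}
\text{if }\pi_{i,w}X(F)=0\text{ for all such $F$ and all }i\le a+\dim U,\\
\text{then }\pi_{i,w}X(U)=0\text{ for all }i\le a.
\end{gathered}
\end{equation}

Our self-maps all come from the following device, familiar from \cite{HS}.

\begin{lem}\label{lem:power}
In a multiplicative spectral sequence killed by $p^a$, let $x$ be a central
element of even degree on some page. Then for each $j$, some power of $x$ survives
to the $j$th page.
\end{lem}

\begin{proof}
If $y$ is central of even degree, then $d(y^{p^a})=p^ay^{p^a-1}dy=0$, and the
class of $y^{p^a}$ is central on the next page.
\end{proof}

Self-maps as in the next lemma were introduced in \cite{BEO}, and constructed
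there in many cases.

\begin{lem}\label{lem:tau}
Over $\Z[1/p]$ there is a map $\tilde\tau:\Sigma^{0,-r}M'\to M'$, with $r\ge2$,
which induces a power of $\tau$ on $A$.
\end{lem}

\begin{proof}
Let $R=M'\wedge DM'$ be the endomorphism algebra of $M'$. The filtered algebra
$f_j\one\wedge R$ has a multiplicative spectral sequence with first page
$\pi_{*,*}(s_*\one\wedge R)$, and this is killed by $p^2$.

Since $A$ is an $\HZ/p$-module, there is a map of $\HZ$-algebras
$\HZ/p\to\HZ\wedge R$. Left and right multiplication make each $s_j\one\wedge R$
a module over $\HZ/p\oo_{\HZ}\HZ/p$. The homotopy ring of the latter is an
exterior algebra on one generator over $\pi_{*,*}(\HZ/p)$, and
$\tau\oo1-1\oo\tau$ lies in its augmentation ideal. Hence
$\tau^p\oo1=1\oo\tau^p$, so $\tau^p$ is central on the first page. By Lemma
\ref{lem:power}, for each $j$ some power of $\tau^p$ lifts to
$\pi_{0,*}((\one/f_j\one)\wedge R)$.

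It remains to see that $\pi_{-1,*}(f_j\one\wedge R)=0$ for large $j$. The fields
$F$ in \eqref{eq:rigid} are finite fields and number fields, so $\vcd_pF\le2$. The
spectrum $\HZ\wedge R$ is a finite extension of twists of $A$. By \eqref{eq:A} and
Lemma \ref{lem:cell}(c), there is a constant $c'$, independent of $F$, such that
$\pi_{i,*}(s_j\one\wedge R)(F)=0$ for $i<j-c'$. By \eqref{eq:conv},
$\pi_{i,*}(f_j\one\wedge R)(F)=0$ for $i<j-c'-1$. As $f_j\one$ is cellular by
Lemma \ref{lem:cell}(b), we conclude by \eqref{eq:rigid}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:narrow} when $p$ is invertible]
Let $M$ be the cofiber of $\tilde\tau$. By \eqref{eq:A},
\begin{equation}\label{eq:HM}
\pi_{*,w}(\HZ\wedge M)(F)=0\quad\text{for }w<-\vcd_pF-r-2.
\end{equation}
By Lemma \ref{lem:cell}(c), the same holds for each $s_j\one\wedge M$, and then by
\eqref{eq:conv} it holds for $M$. So $M$ is narrow, by \eqref{eq:rigid}.

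By Lemma \ref{lem:cell}(a) and duality, the $s_*\one$-module maps $s_*(\rho)$ and
$s_*(\tilde\tau)$ are given by elements of $\pi_{-1,-1}(s_{-1}\one)$ and
$\pi_{0,-r}(s_{-r}R)$. Both slices are zero, because $R$ is $(-1)$-effective and
$r\ge2$. So both maps are null, and $s_*(\one/p)\to s_*M'\to s_*M$ are split
injections.
\end{proof}

For the counterexample we need a version for spectra which are not cellular.

\begin{lem}\label{lem:noncell}
Let $k$ be a field of characteristic $0$ with $\vcd_pk<\infty$, and let $M$ be the
cofiber of $\tilde\tau$. If $G\in\SH(k)$ is $j$-effective and $j>\vcd_pk+r+2$,
then $\map(\one,G\wedge M)=0$.
\end{lem}

\begin{proof}
By resolution of singularities, the $j$-effective spectra form the localizing
subcategory generated by the $T^j\wedge Y_+$ with $Y$ smooth, projective and
connected. If $\dim Y=d$, Poincar\'e duality gives
\[ \pi_{*,0}(T^j\wedge Y_+\wedge\HZ\wedge M)(k)\cong\pi_{*,-j-d}(\HZ\wedge M)(Y), \]
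up to a shift of the first index. This is zero by \eqref{eq:HM} and
\eqref{eq:rigid}, since the fields involved have $\vcd_p\le\vcd_pk+d$. So the
lemma holds for $\HZ\wedge G$, for every $j$-effective $G$. It therefore holds for
all the slices of such a $G$, as $s_iG$ is a retract of $\HZ\wedge s_iG$. By
\eqref{eq:conv} it holds for the generators $T^j\wedge Y_+$, and hence in general.
\end{proof}

\section{Periodicity modulo $\tau$}\label{sec:period}

The Adams--Novikov spectral sequence of a narrow spectrum is concentrated in a
strip, in the following sense.

\begin{lem}\label{lem:strip}
Let $M$ be narrow and let $\Gamma$ be a basic homology functor.\\
(a) $\Gamma(M)\simeq\Tot\Gamma(N^\bullet MGL\wedge M)$.\\
(b) The comodule $\Gamma_i(MGL\wedge M)$ is zero for $|i|$ large.
\end{lem}

\begin{proof}
Suppose first that $\Gamma=\map(K,-)$. By narrowness and Lemma \ref{lem:cell}(b),
there is a $c$ such that $\Gamma(G\wedge M)=0$ for every cellular $c$-effective
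$G$. Taking $G=J^{\wedge s}$ gives (a).

Enlarge $c$ so that the compact spectrum $K\wedge DM$ is $(-c)$-effective. For
every cellular $G$, the spectrum $\Gamma(G\wedge M)$ is then a finite extension of
the $\Gamma(s_jG\wedge M)$ with $|j|\le c$. For $G=T^{-q}\wedge MGL$, these pieces
are $\Gamma(T^j\wedge\HZ\wedge M)\oo L_{j+q}$. They are bounded independently of
$q$, because $M$ lies in the thick subcategory generated by the twists of
$\one/p$. This gives (b).

Now let $\Gamma=\map(K,s_q(-))$. Part (a) holds because
$s_q(J^{\wedge s}\wedge M)=0$ for large $s$. Part (b) holds for the twists of
$\one/p$ by Theorem \ref{thm:HM}, and hence for $M$.
\end{proof}

We say that $M$ has \emph{type at least $m$} if some power of $I_m$ acts by zero
on the $MGL$-module $MGL\wedge M$. Every narrow spectrum has type at least $1$.

\begin{thm}\label{thm:periodicity}
Let $M$ be narrow of type at least $m\ge1$.\\
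(a) There is a map $v:T^d\wedge M\to M$ which induces a positive power of $v_m$ on
$MGL\wedge M$. Its cofiber is narrow of type at least $m+1$.\\
(b) If $E_*/I_m\ne0$, the telescope $Z=\colim_jT^{-jd}\wedge M$ of $v$ satisfies
$Z\simeq Z^\wedge_E$ and $\delta(Z)=0$.
\end{thm}

\begin{proof}
(a) The algebra $R=M\wedge DM$ is narrow. Let $\Gamma=\map(\one,-)$. By Lemma
\ref{lem:strip}, the multiplicative spectral sequence
\[ E_2^{s,i}=H^s(MU;\Gamma_i(MGL\wedge R))\ \Longrightarrow\ \Gamma_{i-s}(R) \]
is concentrated in finitely many values of $i$. Since $d_j$ raises $i$ by $j-1$,
it degenerates at a finite page and converges strongly.

Suppose that $I_m^a$ maps to zero in $\Gamma_0(MGL\wedge R)$. As $p\in I_m$, the
element $v_m^{p^b}$ is invariant modulo $I_m^a$ for large $b$. Its image $x$ is
then a $0$-cocycle. In cosimplicial degree $s$, all the iterated cofaces of $x$
coincide. They come from $\pi_{2*,*}(MGL^{\wedge s+1})$, so they are central in
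$\pi_{*,*}(MGL^{\wedge s+1}\wedge R)$. Hence $x$ is central in $E_2$. By Lemma
\ref{lem:power}, a power of $x$ is a permanent cycle. Any element of
$\Gamma_0(R)$ which it detects is a map $v$ as required.

The module $MGL\wedge M/v$ is the cofiber of a power of $v_m$ on $MGL\wedge M$. So
each of $v_0,\dots,v_m$ acts nilpotently on it.

(b) Let $\Gamma$ be any basic homology functor, and consider
\[
\Gamma(Z)\to\Tot\Gamma(N^\bullet MGL\wedge Z)\to\Tot\Gamma(N^\bullet E\wedge Z).
\]
By Lemma \ref{lem:strip}(b) and Proposition \ref{prop:cobar}, the spectra
$\Gamma(N^sMGL\wedge T^{-jd}\wedge M)$ are bounded independently of $s$ and $j$.
So the first map is an equivalence, by Lemmas \ref{lem:strip}(a) and
\ref{lem:tot}(b).

The comodule $\Gamma_i(MGL\wedge Z)$ is killed by a power of $I_m$, and $v_m$ is
invertible on it. Its $I_m$-adic filtration is thus finite, with quotients of pure
height $m$. So the second map is an equivalence, by Theorem \ref{thm:change}(a)
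and Lemma \ref{lem:tot}(a).

Taking $\Gamma=\map(K,-)$ shows that $Z\simeq Z^\wedge_E$. Taking
$\Gamma=\map(K,s_q(-))$ then shows that $\delta(Z)=0$.
\end{proof}

\begin{prop}\label{prop:delta}
If $E$ has finite height and $M$ is narrow, then $\delta(M)=0$.
\end{prop}

\begin{proof}
We treat narrow spectra of type at least $m$, by descending induction on $m$. If
$E_*/I_m=0$, as is the case for large $m$, then $E\wedge M=0$ by Proposition
\ref{prop:cobar}, and there is nothing to prove.

Otherwise take $v$ and $Z$ from Theorem \ref{thm:periodicity}. For basic $\Gamma$,
the spectra $\Gamma(N^sE\wedge T^{-jd}\wedge M)$ are again bounded independently
of $s$ and $j$. By Lemma \ref{lem:tot}(b), both totalizations in the definition of
$\delta$ commute with the colimit defining $Z$. Thus
\[ \colim_j\delta(T^{-jd}\wedge M)\simeq\delta(Z)=0. \]
By induction, $\delta$ vanishes on all twists of $M/v$, so the maps in this
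colimit are equivalences. Hence $\delta(M)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
For $p\le n+1$, take $M$ from Proposition \ref{prop:narrow}. By \eqref{eq:linear},
$\delta(\one)/p$ is a retract of $\delta(M)$, which is zero by Proposition
\ref{prop:delta}. So $(n+1)!$ is invertible on $\delta(\one)$, and
$\delta(\one)=0$ by part (a).
\end{proof}

\section{The $KGL$-completed sphere}\label{sec:KGL}

From now on $E=KGL$, and we write $\widehat\one$ for $\one^\wedge_{KGL}$.

\begin{proof}[Proof of Corollary \ref{cor:KGL}]
By Theorem \ref{thm:main}(b), we only need the classical groups $H^s(E;L)_q$.
Rationally they reduce to $\Q$, for $s=q=0$. The ring $KU_0KU/p^a$ consists of the
continuous functions $\Z_p^\times\to\Z/p^a$, so
\[ H^s(E;L\oo\Q/\Z)_q=\bigoplus\nolimits_pH^s(\Z_p^\times;\Q_p/\Z_p(q)). \]
For $q\ne0$, this is $\Z/w_q$ if $s=0$, and $\Z/2$ if $s\ge1$. For $q=0$, it is
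$\Q/\Z$ if $s=0$, $\Q/\Z\oplus\Z/2$ if $s=1$, and $\Z/2$ if $s\ge2$. Now use the
long exact sequence of $L\to L\oo\Q\to L\oo\Q/\Z$.
\end{proof}

We turn to the counterexample. Let $k_0$ be as in Theorem \ref{thm:main}(c), put
$k_a=k_0(t_1,\dots,t_a)$, and let $k=\bigcup k_a$. The spectra
$B_s=\Tot_sN^\bullet KGL$ are $E_\infty$-rings and are stable under base change.
Since $B_s$ is an extension of $s+1$ $KGL$-modules, $\eta^{s+1}$ acts on it by
zero. Let $M$ be the cofiber of $\tilde\tau$ for $p=2$, with bottom cell
$\iota:\one\to M$, and put $y_i=\eta[t_i]\in\pi_{0,0}\one(k)$.

\begin{lem}\label{lem:nonzero}
If $i_1,\dots,i_b$ are distinct and $s>b$, then $y_{i_1}\cdots y_{i_b}\iota$ is
nonzero in $\pi_{0,0}(B_s\wedge M)(k)$.
\end{lem}

\begin{proof}
If $z$ is a homotopy class over a field $F$, the class $[t]z$ over $F(t)$ has
residue $z$ at $t=0$, up to a unit. So $z\mapsto[t]z$ is injective, and therefore
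so is restriction to $F(t)$. By continuity, it is enough to show that
$\eta^b\iota\ne0$ in $\pi_{b,b}(B_s\wedge M)(k_0)$.

There is a natural multiplicative map
$\pi_{b,b}X=\pi_{b,b}f_bX\to\pi_{-b}\Phi_b(X)$. By Proposition \ref{prop:narrow}
and Lemma \ref{lem:cell}(a), $\Phi(B_s/2)\to\Phi(B_s\wedge M)$ is a split
injection. So it suffices that $\eta^b$ have nonzero image in
$\pi_{-b}\Phi_b(B_s/2)=H^b(E;L/2)_b$.

The cone of $\eta$ is $T^{-1}\wedge\Proj^2$. So the image of $\eta$ is the class
of the extension of comodules given by the reduced $K$-homology of $\C\Proj^2$.
Restrict it to $\{\pm1\}\subset\Z_2^\times$. Since $\psi^{-1}(x)=-x+x^2$ in
$K^0(\C\Proj^2)$, we get the generator of $H^1(\{\pm1\};\F_2)$, and all powers of
this class are nonzero.
\end{proof}

\begin{prop}\label{prop:noteff}
Over $k$, the spectrum $F_1=\lim_sf_1B_s$ is not $1$-effective.
\end{prop}

\begin{proof}
Give the ring $\Lambda=\lim_s\pi_{0,0}B_s(k)$ its inverse limit topology. Divide
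the positive integers into blocks of sizes $1,2,3,\dots$, and let $x_j$ be the
product of the $y_i$ over the $j$th block.

Each $y_i$ factors through $\mathbb G_m$, so it lifts to $f_1\one$. Lifting one
factor of $x_j$ gives a lift $\tilde x_j\in\pi_{0,0}f_1\one$. If $j>s+1$, the
product of the other factors acts by zero on $B_s$, and hence on $f_1B_s$, so
$\tilde x_j$ vanishes in $\pi_{0,0}f_1B_s$. Thus for every set $\Omega$ of
positive integers, the sum $x_\Omega=\sum_{j\in\Omega}x_j$ converges in $\Lambda$.
It depends continuously on $\Omega\in\{0,1\}^{\mathbb N}$, and by the Milnor
sequence it lies in the image of $\pi_{0,0}F_1$.

Let $\Lambda_a\subset\Lambda$ consist of the classes of composites
$\one\to K\to\widehat\one$ in which the first map is pulled back from a map over
$k_a$ with $1$-effective target. This is a subgroup. Suppose that $F_1$ is
$1$-effective. Then every map $\one\to F_1$ factors through a finite complex built
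from spectra $\Sigma^iT\wedge U_+$ with $U$ smooth. Such a complex, with its map
from $\one$, descends to some $k_a$. So each $x_\Omega$ lies in some $\Lambda_a$.

By the Baire category theorem, there is an $a$ for which the closed set
$\{\Omega:x_\Omega\in\overline\Lambda_a\}$ has an interior point. It then contains
$\Omega$ and $\Omega\cup\{j\}$, for some finite $\Omega$ and all large $j$. Hence
$x_j\in\overline\Lambda_a$ for all large $j$.

Fix $h>\vcd_2k_a+r+2$. A product of $h$ elements of $\Lambda_a$ factors through a
map $\one\to K_1\wedge\dots\wedge K_h$ which is defined over $k_a$ and has
$h$-effective target. By Lemma \ref{lem:noncell}, the product is killed by
$\iota:\Lambda\to\pi_{0,0}(B_s\wedge M)(k)$, for every $s$. This map has open
kernel, so the same is true for $h$ elements of $\overline\Lambda_a$. Taking these
to be $x_{j+1},\dots,x_{j+h}$, with $j$ large, contradicts Lemma
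\ref{lem:nonzero}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
Let $D_q$ be the cofiber of $f_q\widehat\one\to\lim_sf_qB_s$. For $q$-effective
$G$, the functor $\map(G,-)$ takes both terms to $\map(G,\widehat\one)$, so
$\map(G,D_q)=0$. The cofiber of $D_{q+1}\to D_q$ is the cofiber of $\alpha_q$. If
$\alpha_q$ were an equivalence for all $q\le0$, then $D_1\simeq D_q$ would be
right orthogonal to all compact objects. So $D_1$ would be zero, contradicting
Proposition \ref{prop:noteff}.

Thus $\delta_q=\delta(\one)_q$ is nonzero for some $q\le0$. By part (a),
$\delta_q/2\ne0$. It remains to rule out an abstract equivalence. Over any field,
the target of $\alpha_q$ modulo $2$ is $(T^q\wedge\HZ)\oo C$, where
$C=C^\bullet(E;L/2)_q$; this holds because $\map(K,\HZ/2)$ is bounded for compact
$K$. The cohomology groups of $C$ are finite. By part (b) and Lemma
\ref{lem:basechange}, the pullback of $\widehat\one/2$ from $k_0$ to $k$ has this
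spectrum as its $q$th slice. Its map to $\widehat\one/2$ gives a section of
$\alpha_q/2$, so
\[ s_q(\widehat\one)/2\simeq\bigl((T^q\wedge\HZ)\oo C\bigr)\oplus\delta_q/2. \]

Suppose that the left side were equivalent to $(T^q\wedge\HZ)\oo C$. Counting the
orders of homotopy groups would give $\map(T^q,\delta_q/2)=0$. Also $\delta_q/2$
would be a retract of $(T^q\wedge\HZ)\oo C$. So it would be $q$-effective, and
would satisfy $\map(T^q\wedge U_+,\delta_q/2)\simeq\map(T^q,\delta_q/2)=0$ for
every smooth connected $U$. This forces $\delta_q/2=0$, a contradiction.
\end{proof}

\end{document}
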